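\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}[section]
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{nota*}{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vp}{\varphi}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\eu}{\chi_{\mathrm{top}}}

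\title[Compactifications with $B_2=2$ and $K+D_1+D_2=0$]
{Compactifications of affine homology $3$-cells into Fano $3$-folds with $B_2=2$ and trivial log canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the compactifications of affine homology $3$-cells with trivial log canonical divisor in all smooth Fano $3$-folds with second Betti number two. Nagaoka had done this for the blow-ups of $\P^3$, which form six of the fourteen families that occur. The one exotic cell he found remains the only cell different from $\A^3$. The same holds for non-Fano blow-ups and for $\P^1$-bundles over $\P^2$. It fails for $\P^2$-bundles over $\P^1$, where we find infinitely many exotic cells.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\C$. An \emph{affine homology $3$-cell} is a smooth affine $3$-fold with the integral homology of a point. Kishimoto posed the following problem for contractible $U$.

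\begin{prob}[\cite{Kis}]\label{prob:main}
Describe the triplets $(V,U,D_1\cup D_2)$ in which $V$ is a smooth Fano $3$-fold with $B_2(V)=2$, the $D_i$ are prime divisors, and $U=V\setminus(D_1\cup D_2)$ is an affine homology $3$-cell.
\end{prob}

Kishimoto treated the case where $K_V+D_1+D_2$ is not nef; see also \cite{Nag19}. The next case is $K_V+D_1+D_2\sim0$. Here Nagaoka \cite{Nag18} showed, for contractible $U$, that exactly $14$ deformation classes of $V$ occur. In \cite{Nag20} he determined the triplets and the $3$-folds $U$ under the extra hypothesis that $V$ is the blow-up of $\P^3$ along a smooth curve. This covers six of the $14$ classes. He found that $U\cong\A^3$, with the following single exception.

\begin{ex}[{\cite[Example 1.1]{Nag20}}]\label{ex:N}
Let $V$ be the blow-up of $\P^3$ along the line $\{x=y=-z\}$, and let $D_1$, $D_2$ be the strict transforms of $\{z=0\}$ and $\{x^2z+y^3=0\}$. Then $U\cong\A^1\times W(3,2)\not\cong\A^3$, where $W(3,2)$ is a contractible surface of tom Dieck and Petrie \cite{tDP}.
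\end{ex}

We remove the extra hypothesis, and so solve Problem \ref{prob:main} whenever the log canonical divisor is trivial. In fact it is enough that $V$ is a smooth projective $3$-fold with $B_2(V)=2$ such that
\begin{itemize}
\item[$(*)$] $V$ is Fano, or the blow-up of a smooth projective $3$-fold along a smooth curve or at a point, or a $\P^1$-bundle over $\P^2$.
\end{itemize}

\begin{nota}\label{nota:main}
(1) Let $Y$ be $\P^3$, the smooth quadric $\Q^3$ or the quintic del Pezzo $3$-fold $V_5$, and let $r=4,3,2$ be its index. Take a smooth curve $C\subset Y$, a member $S_1\in|\mc O_Y(1)|$ with $C\not\subset S_1$, and a prime divisor $S_2\in|\mc O_Y(r-1)|$ of multiplicity one along $C$. A triplet \emph{comes from $Y$} if $\vp\colon V\to Y$ is the blow-up along $C$ and $D_i$ is the strict transform of $S_i$. We put
\[
Y^0\coloneqq Y\setminus S_1,\qquad S^0\coloneqq S_2\setminus S_1,\qquad C^0\coloneqq C\setminus S_1.
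\]
For $Y=\Q^3$ and $S_1$ singular, the projection from the vertex of $S_1$ identifies $Y^0$ with $\A^3$. For $Y=\Q^3$ and $S_1$ smooth, $Y^0$ is a quadric in $\A^4$.

(2) Let $Y=V_5$ and let $\ell\subset S_1\cap S_2$ be a line. The projection from $\ell$ gives $\Bl_\ell V_5\cong\Bl_T\Q^3$ for a twisted cubic $T$. The exceptional divisor over $\ell$ is the strict transform of the hyperplane section $H_0\subset\Q^3$ containing $T$ (see \cite{IP} and No.\ 26 in \cite[Table 2]{MM}). Each $S_i$ corresponds to a hyperplane section $H_i\subset\Q^3$.

(3) Let $\pi\colon V\to\P^2$ be a $\P^1$-bundle with $D_1+D_2\sim-K_V$ and $D_2\sim D_1+\pi^*\mc O(1)$. Put $\mc E\coloneqq\pi_*\mc O_V(D_1)$, and let $s_1\in H^0(\mc E)$ and $s_2\in H^0(\mc E(1))$ define $D_1$ and $D_2$. Then $c_1(\mc E)=2$, so $s_1\wedge s_2$ is a non-zero cubic form. Let $\Gamma$ be its reduced zero locus, and $Z\subset\Gamma$ the finite set where $s_1$ or $s_2$ vanishes. On $\Gamma\setminus Z$ we have $s_2=\theta s_1$ for a nowhere vanishing section $\theta$ of $\mc O(1)$.
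\end{nota}

The first theorem lists the triplets.

\begin{thm}\label{thm:list}
Let $V$ be a smooth projective $3$-fold with $B_2(V)=2$ satisfying $(*)$, and let $D_1\ne D_2$ be prime divisors with $K_V+D_1+D_2\sim0$. Then $U\coloneqq V\setminus(D_1\cup D_2)$ is an affine homology $3$-cell if and only if, up to interchanging $D_1$ and $D_2$, we are in one of the following cases.
\begin{enumerate}
\item[\textup{(a)}] The triplet comes from $\P^3$ and is listed in \cite[Theorem 1.2]{Nag20}.

\item[\textup{(b)}] The triplet comes from $\Q^3$, the surface $S_1$ is singular, and $C^0\cong\A^1$. In suitable affine linear coordinates on $Y^0=\A^3$, the equation of $S^0$ is
\[
z=x^2,\quad z=xy,\quad\text{or}\quad x(xz+y^2)+\lambda x+\mu y+\nu=0\quad(\mu\ne0).
\]

\item[\textup{(c)}] The triplet comes from $\Q^3$ and $S_1$ is singular. In suitable affine linear coordinates on $Y^0=\A^3$, the equation of $S^0$ is
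\[
xz=1\quad\text{or}\quad x(xz+y^2)+\lambda x+\nu=0\quad(\nu\ne0),
\]
and $x\colon C^0\to\C^*$ is an isomorphism.

\item[\textup{(d)}] The triplet comes from $\Q^3$, the surface $S_1$ is smooth, and $C^0\cong\A^1$. In suitable affine linear coordinates on $\A^4$,
\[
Y^0=\{ad-bc=1\},\qquad S^0=Y^0\cap\{b+a(\lambda a+\mu b+\nu c)=0\},
\]
where $\nu\ne0$, or $\mu=\nu=0\ne\lambda$.

\item[\textup{(e)}] The triplet comes from $V_5$, and $C^0\cong\A^1$. There is a line $\ell\subset S_1\cap S_2$ such that
\begin{enumerate}
\item[\textup{(e1)}] one of $H_0,H_1,H_2$ is singular at a point of $H_0\cap H_1\cap H_2$;
\item[\textup{(e2)}] either $H_0\in\{H_1,H_2\}$, or there are points $p,p'\in T$, possibly equal, with $\Sing H_0\subset\{p,p'\}$ and
\[
\{H_1|_T,H_2|_T\}=\{3p,\,2p+p'\}\ \text{ or }\ \{2p+p',\,p+2p'\}.
\]
\end{enumerate}

\item[\textup{(f)}] The triplet is as in Notation \ref{nota:main} \textup{(3)}, and $U$ is affine (this is automatic if $V$ is Fano). The curve $\Gamma$ consists of lines through one point, or of a smooth conic and a tangent line. It contains a line $\ell=\{x=0\}$ with $\sharp(\ell\cap Z)=1$, and
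\[
x/\theta\colon\Gamma'\setminus(Z\cup\ell)\to\C^*
\]
is an isomorphism for every other component $\Gamma'$ of $\Gamma$.

\item[\textup{(g)}] There is a blow-up $\vp\colon V\to Y$ of a smooth Fano $3$-fold of index one such that $D_1$ is the exceptional divisor and $Y\setminus\vp(D_2)\cong\A^3$.
\end{enumerate}
For Fano $V$, the cases \textup{(a)}--\textup{(f)} suffice.
\end{thm}

The pairs $(Y,\vp(D_2))$ in (g) were classified by Furushima \cite{Fur93}. The cases (b)--(f) are the new part of the classification; individual examples appear in \cite{Nag18}. The second theorem identifies $U$.

\begin{thm}\label{thm:isom}
In the cases \textup{(b)}--\textup{(f)} of Theorem \ref{thm:list}, we have $U\cong\A^3$.
\end{thm}

Together with \cite[Corollary 1.4]{Nag20}, which covers the case (a), this gives:

\begin{cor}\label{cor:main}
Let $V$ be any smooth Fano $3$-fold with $B_2(V)=2$, or more generally any $V$ as in Theorem \ref{thm:list}. Suppose that $K_V+D_1+D_2\sim0$ and that $U$ is an affine homology $3$-cell. Then $U\cong\A^3$, unless the triplet is isomorphic to that of Example \ref{ex:N}.
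\end{cor}

One may hope that the corollary holds for every smooth projective $3$-fold with $B_2=2$. This is false, because Example \ref{ex:N} is the first term of an infinite series.

\begin{thm}\label{thm:series}
For each $m\ge1$ there are a $\P^2$-bundle $P_m$ over $\P^1$ and prime divisors $D_1,D_2$ with $K_{P_m}+D_1+D_2\sim0$ whose complement $U_m$ is affine and contractible. The $U_m$ are pairwise non-isomorphic, and none is isomorphic to $\A^3$.
\end{thm}

We do not classify the non-Fano triplets outside $(*)$. Nor do we treat Problem \ref{prob:main} when $K_V+D_1+D_2$ is nef and non-zero.

The proof in \cite{Nag20} runs through the projective classification of cubic surfaces, and it uses that $Y^0=\A^3$. For $\Q^3$ and $V_5$ the $3$-fold $Y^0$ need not be acyclic. We study instead the whole pencil spanned by $S_2$ and $(r-1)S_1$.

The paper is organized as follows. In \S\ref{sec:planes} we use monodromy to pass from one fiber $\A^2$ of a function on $U$ to the other fibers. In \S\ref{sec:dP} we describe the del Pezzo surfaces in the pencil. The cases of $\Q^3$, of $V_5$ and of $\P^1$-bundles occupy \S\ref{sec:Q}, \S\ref{sec:V5} and \S\ref{sec:bundle}. Theorems \ref{thm:list} and \ref{thm:isom} are proved in \S\ref{sec:proof}, and Theorem \ref{thm:series} in \S\ref{sec:series}.

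\begin{nota*}
Homology and cohomology have integer coefficients unless stated otherwise, and fibers are scheme-theoretic. We write:
\begin{itemize}
\item $H^i_c$ for cohomology with compact support;
\item $B_i$ and $\eu$ for the Betti numbers and the Euler number;
\item $\F_n$ for the Hirzebruch surface of degree $n$, $\Sigma$ for its minimal section, and $\Phi$ for a fiber.
\end{itemize}
For a closed subvariety $X$ of a smooth $3$-fold $N$, we often use the duality $H_i(N,N\setminus X)\cong H_c^{6-i}(X)$.
\end{nota*}

\section{Families of affine planes}\label{sec:planes}

We recognize $\A^3$ by the following theorem.

\begin{thm}[\cite{Sat,KZ01}]\label{thm:Sat}
Let $N$ be a smooth affine $3$-fold and let $B$ be $\A^1$ or $\C^*$. If every closed fiber of a morphism $N\to B$ is isomorphic to $\A^2$, then $N\cong B\times\A^2$.
\end{thm}

The next facts are standard; see \cite[Chapter 3]{Miy}.

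\begin{lem}\label{lem:A1}
Let $X$ be a smooth affine surface and $g\colon X\to\P^1$ a morphism with general fiber $\A^1$ and image $B$. For $b\in B$, let $\Pi_b$ be the free abelian group on the components of $g^*b$, modulo the class of $g^*b$.
\begin{enumerate}
\item[\textup{(1)}] If $B\ne\P^1$, then $\Pic X\cong\bigoplus_b\Pi_b$.
\item[\textup{(2)}] If $\Pic X=0$, then $B\neq\P^1$ and $X\cong B\times\A^1$ over $B$.
\end{enumerate}
\end{lem}

In particular, if a regular function on $\A^2$ has general fiber $\A^1$, then all its fibers are $\A^1$. Conversely, an affine surface with a regular function all of whose fibers are $\A^1$ is smooth and isomorphic to $\A^2$. We also recall that $\Pic X\to H^2(X)$ is injective for every smooth rational surface $X$.

The first step of the next proof follows Milnor's treatment of infinite cyclic coverings \cite{Mil}. For polynomials, the relation between these coverings and monodromy was studied by Dimca and N\'emethi \cite{DN}.

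\begin{prop}\label{prop:key}
Let $f$ be a regular function on an affine homology $3$-cell $U$. Put $X_t\coloneqq f^{-1}(t)$ and $M\coloneqq U\setminus X_0$. Suppose that $X_0\cong\A^2$ and that
\begin{itemize}
\item[\textup{(G)}] there is a regular function $g$ on $M$ such that the general fiber of $(f,g)\colon M\to\A^2$ is $\A^1$.
\end{itemize}
Then:
\begin{enumerate}
\item[\textup{(1)}] $X_t\cong\A^2$ for all sufficiently small $t$.
\item[\textup{(2)}] Every $X_t$ is integral and has $H^i_c(X_t)=0$ for $i\le3$. In particular $\eu(X_t)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a small $t\ne0$ and put $X\coloneqq X_t$. Let $\tau$ be the monodromy around $0$.

\noindent\ul{Step 1}: We show that $\tau-1$ is bijective on $H^i(X)$ for $i\ge1$.
By the Gysin sequence, $f$ induces an isomorphism $H_*(M)\cong H_*(\C^*)$. Let $\wt f\colon\wt M\to\C$ be the base change of $f$ by $\exp\colon\C\to\C^*$, and denote the generating deck transformation by $\tau$ too. With coefficients in $\Z$ or in a field $k$, the exact sequence
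\[
H_i(\wt M)\xrightarrow{\ \tau-1\ }H_i(\wt M)\to H_i(M)\to H_{i-1}(\wt M)
\]
shows that $\tau-1$ is surjective for $i\ge1$. Here we use that the last map is bijective for $i=1$. Hence the finitely generated $k[\tau^{\pm1}]$-modules $H_i(\wt M,k)$ are torsion, and so are finite-dimensional.

The map $f$ is a topological fiber bundle outside a finite set of values. Hence for $R\gg0$ the set $N\coloneqq\wt f^{-1}(\{\operatorname{Re}\le-R\})$ is homotopy equivalent to $X$, compatibly with $\tau$. Cut the remaining half plane into horizontal strips of height $2\pi$, along lines avoiding the atypical values. By excision, $H_i(\wt M,N;k)$ is a direct sum of mutually isomorphic groups, one for each strip. It is also finite-dimensional, so it is zero. As this holds for every field $k$, we get $H_*(X)\cong H_*(\wt M)$ over $\Z$.

A surjective endomorphism of a finitely generated abelian group is bijective. Thus $\tau-1$ is bijective on $H_i(X)$ for $i\ge1$, and then on $H^i(X)$ by the universal coefficient theorem. For the same reason it is bijective on every $\tau$-equivariant quotient of $H^i(X)$, and hence on every $\tau$-invariant subgroup.

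\noindent\ul{Step 2}: We prove (1).
The surface $X$ is smooth and irreducible, and $g|_X$ has general fiber $\A^1$. Let $B\subset\A^1$ be its image. As $t$ moves in a small punctured disc, the points of $\A^1\setminus B$ and the components of the non-integral fibers of $g|_{X_t}$ form finite unramified coverings of the disc. So $\tau$ permutes them. The injections
\[
\Z^{\A^1\setminus B}\hookrightarrow H^1(X),\qquad \bigoplus_{b\in B}\Pi_b=\Pic X\hookrightarrow H^2(X),
\]
the first of which is given by the units $g-b$, are $\tau$-equivariant. A non-zero permutation module has non-zero invariants, so $B=\A^1$ by Step 1.

Suppose that $g^*b$ is not integral. Let the stabilizer of $b$ in $\langle\tau\rangle$ have $s$ orbits on the components of $g^*b$, the $j$-th consisting of $k_j$ components of multiplicity $m_j$. On the sum of the $\Pi_{b'}$ over the orbit of $b$, the cokernel of $\tau-1$ is
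\[
\Z^s/\Z(k_1m_1,\dots,k_sm_s).
\]
This group vanishes by Step 1. Hence $s=k_1=m_1=1$, a contradiction. Therefore $\Pic X=0$, and $X\cong\A^2$ by Lemma \ref{lem:A1}.

\noindent\ul{Step 3}: We prove (2).
Let $J\subset\A^1$ be any finite set containing the atypical values. Over $\A^1\setminus J$, the map $f$ is a fiber bundle with contractible fiber. Hence
\[
\bigoplus_{t\in J}H_c^{6-i}(X_t)\cong H_i(U,U\setminus f^{-1}(J))\xrightarrow{\ f_*\ }H_i(\A^1,\A^1\setminus J)
\]
is an isomorphism. For $i\ge3$ this gives the vanishing. For $i=2$ the map sends a component of $X_t$ to its multiplicity times the generator at $t$. So $X_t$ is integral.
\end{proof}

\section{Del Pezzo surfaces of degree four and five}\label{sec:dP}

In this section $Y$ is $\Q^3$ or $V_5$. A prime divisor $X\in|\mc O_Y(r-1)|$ is a Gorenstein del Pezzo surface of degree $n=4$ or $5$ respectively. It is not a cone, since the vertex would have embedding dimension $n>3$ \cite[Lemma 2.2]{Nag18}.

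If $X$ is normal, then it is rational and has Du Val singularities \cite{HW}. Otherwise, by \cite{Reid,AF}, the conductor locus of the normalization $\sigma\colon\ol X\to X$ is a line $L\subset X$. The conductor $\ol L\subset\ol X$ has degree two over $L$, and there are two possibilities:
\begin{enumerate}
\item[(N1)] $\ol L\cong\P^1$, and $(\ol X,\ol L)$ is $(\P^2,\text{line})$ or $(\F_{n-4},\Sigma)$.
\item[(N2)] $\ol X=\F_{n-2}$, $\ol L=\Sigma+\Phi$ and $\sigma^*\mc O_X(1)\sim\Sigma+(n-1)\Phi$.
\end{enumerate}
In all cases, normal or not, $X$ contains a line.

\begin{prop}\label{prop:dP}
Let $F$ be a hyperplane section of $X$ and put $S\coloneqq X\setminus F$. Suppose that $H^2_c(S)=0$ and that $H^3_c(S)$ is torsion-free. Then:
\begin{enumerate}
\item[\textup{(1)}] $S\cong B\times\A^1$ for an open subset $B\subset\A^1$.
\item[\textup{(2)}] $H^1(F)=0$, and $F$ contains a line.
\end{enumerate}
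\end{prop}

\begin{proof}
The Lefschetz theorem gives $H^1(X)=0$. By the exact sequence
\begin{equation}\label{eq:pair}
H^1(X)\to H^1(F)\to H^2_c(S)\to H^2(X)\to H^2(F)\to H^3_c(S),
\end{equation}
we have $H^1(F)=0$, and $H^2(X)\to H^2(F)$ is split injective. Dually,
\begin{equation}\label{eq:onto}
H_2(F)\to H_2(X)/\text{torsion}\quad\text{is surjective.}
\end{equation}
As $X$ contains a line, the degrees of the components of $F$ have greatest common divisor one.

\noindent\ul{Step 1}: We show that $S$ is smooth.
For normal $X$ we argue as in \cite[Lemma 6.2]{Nag20}. Let $S'$ be the smooth locus of $S$. Then $H_2(S')\cong H^2_c(S)=0$, and $H_1(S')\cong H^3_c(S)$ is torsion-free. The link $K_p$ of a singular point $p\in S$ has finite $H_1$. So the homology sequence of $(S,S')$ gives $H_2(S)\cong\bigoplus_pH_1(K_p)$. The left side is torsion-free because $S$ is affine \cite{Nar}. Hence $H_1(K_p)=0$, that is, $p$ is of type $E_8$. This is impossible, since the minimal resolution of $X$ has $B_2\le6$.

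For non-normal $X$, the surface $\ol X$ is smooth, so it suffices to prove $L\subset F$. Suppose that $L\not\subset F$. In the case (N1), the Mayer--Vietoris sequence gives
\[
H_2(X)=\bigl(H_2(\ol X)\oplus\Z[L]\bigr)/\Z\bigl([\ol L]-2[L]\bigr).
\]
As $[\ol L]$ is primitive, this group is torsion-free. The image of $H_2(\ol X)$ has index two, and it contains the class of each component of $F$. This contradicts \eqref{eq:onto}.

In the case (N2), put $\ol F\coloneqq\sigma^*F$. The curve $F$ is obtained topologically from the connected curve $\ol F$ by identifying all points of $\ol F\cap\ol L$. Since $H^1(F)=0$, there is only one such point. It is $\Sigma\cap\Phi$, because $\ol F$ meets both curves. Hence $\ol F$ contains no fiber, and so it is integral. Then $F$ is an integral curve of degree $n>1$, again a contradiction.

\noindent\ul{Step 2}: We prove (1).
By duality $H_2(S)=0$ and $H_1(S)$ is free. Thus $H^2(S)=0$ and $\Pic S=0$. The surface $S$ is the complement of an effective anticanonical divisor $A$ on a smooth projective surface. Indeed, we take the pull-back of $F$ to the minimal resolution if $X$ is normal, and $\sigma^*F+\ol L$ on $\ol X$ otherwise.

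Let $\omega$ be a $2$-form with divisor $-A$. Write a logarithmic $m$-canonical form of $S$ as $u\omega^m$. Then $u$ has no pole on $S$ or along $A$, so it is constant. If $u\ne0$, then $\omega$ is logarithmic, and its class in $H^2(S,\C)$ is non-zero by \cite{Del}. This is absurd. So $S$ has logarithmic Kodaira dimension $-\infty$. By the theorem of Fujita, Miyanishi and Sugie (see \cite{Miy}), it has an $\A^1$-fibration. Now (1) follows from Lemma \ref{lem:A1}.

\noindent\ul{Step 3}: We show that $F$ contains a line.
Suppose not. Then $X$ is normal by Step 1. The condition on degrees forces $n=5$ and $F=F_2+F_3$ with $F_i$ integral of degree $i$. Both curves are smooth and rational, because $V_5$ is an intersection of quadrics and contains no plane. Since $H^1(F)=0$, they meet in a single point $p$, and $X$ is smooth away from $p$. Since $B_2(X)\le2$, the minimal resolution has at least three exceptional curves over $p$.

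On that resolution write $-K\sim\wt F_2+\wt F_3+A'$, where $A'\ge0$ is supported on the whole exceptional locus. We have $\wt F_2^2=0$ and $\wt F_3^2=1$, so $\wt F_2\cdot\wt F_3\ge1$ by the Hodge index theorem. Adjunction gives $\wt F_2\cdot\wt F_3+\wt F_i\cdot A'=2$ for $i=2,3$, so both terms are $1$. Hence the point $\wt F_2\cap\wt F_3$ lies on a component $A_1$ of multiplicity one in $A'$, and
\[
0=-K\cdot A_1=1+1-2+(A'-A_1)\cdot A_1 .
\]
As $A'$ is connected, $A'=A_1$. This is a contradiction.
\end{proof}

Now take a triplet coming from $Y$, without assuming anything about $U$. The $3$-fold $U$ is affine, because $Y^0$ is affine and $D_2$ is $\vp$-ample. Let $s_i$ be an equation of $S_i$. Until the end of \S\ref{sec:V5} we put
\[
F\coloneqq S_1\cap S_2,\qquad f\coloneqq s_2/s_1^{r-1},\qquad X_t\coloneqq\{f=t\}\subset U,
\]
and $M\coloneqq U\setminus X_0=Y^0\setminus S^0$. The fiber $X_0$ is the part of the exceptional divisor lying in $U$. It is an $\A^1$-bundle over $C'\coloneqq C^0\setminus\Sing S^0$. The next lemma is a variant of \cite[Theorem 3.1]{KZ99} in which $Y^0$ need not be acyclic.

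\begin{lem}\label{lem:split}
Suppose that $U$ is an affine homology $3$-cell. Then:
\begin{enumerate}
\item[\textup{(1)}] The conclusions of Proposition \ref{prop:dP} hold for $S^0$ and $F$.
\item[\textup{(2)}] $H_1(C^0)\to H_1(S^0)$ is injective with cokernel $H_3(Y^0)$.
\item[\textup{(3)}] If $H_3(Y^0)\ne0$ or $\eu(M)\le0$, then $C^0\cong\A^1$.
\end{enumerate}
\end{lem}

\begin{proof}
The boundary map $H_i(U,M)\to\wt H_{i-1}(M)$ is an isomorphism. Hence $\vp_*\colon H_i(U,M)\to H_i(Y^0,M)$ splits the homology sequence of $(Y^0,M)$, and
\[
H_c^{6-i}(S^0)\cong H_i(Y^0)\oplus H_{i-2}(C')\qquad(i\ge1).
\]
As $Y^0$ and $C'$ are affine, the right side is zero for $i=4$ and free for $i=3$. This proves (1). In particular $S^0$ is smooth and $C'=C^0$. Since $\vp|_U$ is transversal to $S^0$, the Thom isomorphisms turn the case $i=3$ into (2).

Suppose that $C^0\not\cong\A^1$. Then $H_1(C^0)\ne0$, and $\eu(M)=1-\eu(C^0)>0$. By (2), the projection $C^0\to B$ is not constant. So the image of $H_1(C^0)$ has finite index in $H_1(B)=H_1(S^0)$. Hence the free group $H_3(Y^0)$ is zero.
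\end{proof}

\begin{lem}\label{lem:criterion}
Suppose that $C^0\cong\A^1$.
\begin{enumerate}
\item[\textup{(1)}] If $U$ is an affine homology $3$-cell and \textup{(G)} holds, then $X_t\cong\A^2$ for all $t\ne0$.
\item[\textup{(2)}] If $X_t\cong\A^2$ for all $t\ne0$, then $U\cong\A^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The surface $S^0$ is smooth by Lemma \ref{lem:split}, so $X_0\cong\A^2$. By Proposition \ref{prop:key} (2), the divisor $\{s_2=ts_1^{r-1}\}\subset Y$ is prime and satisfies the hypotheses of Proposition \ref{prop:dP}. Thus $X_t\cong B\times\A^1$, and $H^3_c(X_t)=0$ gives $B=\A^1$.

(2) Theorem \ref{thm:Sat} gives $M\cong\C^*\times\A^2$. Hence $H^2_c(S^0)\cong H_4(Y^0)=0$, and $H^3_c(S^0)\cong H_3(Y^0)$ is free. So $S^0$ is smooth by Proposition \ref{prop:dP}, and $X_0\cong\A^2$. Now apply Theorem \ref{thm:Sat} to $f\colon U\to\A^1$.
\end{proof}

\section{The case $Y=\Q^3$}\label{sec:Q}

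\begin{prop}\label{prop:Qsing}
Suppose that the triplet comes from $\Q^3$ and that $S_1$ is singular. If $U$ is an affine homology $3$-cell, then \textup{(b)} or \textup{(c)} holds. Conversely, each of \textup{(b)} and \textup{(c)} implies $U\cong\A^3$.
\end{prop}

\begin{proof}
The inclusion $Y^0=\A^3\subset\P^4$ is $[1:x:y:z:q]$, where $q$ is a non-degenerate quadratic form in $x,y,z$. The vertex of $S_1$ is $[0:0:0:0:1]$.

Let $U$ be an affine homology $3$-cell. By Lemma \ref{lem:split}, we have $S^0\cong B\times\A^1$ and $H_1(C^0)\cong H_1(S^0)$. Moreover $F$ contains a line, so $S_2$ passes through the vertex. Therefore $f=lq+q'$, where $l$ is a linear form and $\deg q'\le2$.

Suppose that $l=0$. Then $\deg f=2$, since $S_2\not\supset S_1$. So $S^0$ is a smooth irreducible quadric with $H_2(S^0)=0$. Up to an affine linear change it is $z=x^2$, $z=xy$ or $xz=1$.

Suppose that $l\ne0$, and let $\ol S\subset\P^3$ be the closure of $S^0$. It is a cubic surface whose curve at infinity is $\{lq=0\}$. The sequence \eqref{eq:pair} for $\ol S$ shows that this curve has $H^1=0$ and that $B_2(\ol S)\le2$. So the line is tangent to the conic, and we may take $l=x$ and $q=xz+y^2$. The surface $\ol S$ is smooth away from the point of tangency. It is smooth at this point too if $z^2$ occurs in $q'$. It has a node there if $yz$ occurs and $z^2$ does not. Both cases give $B_2(\ol S)\ge6$, so neither monomial occurs. Thus
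\[
f=\alpha(x)z+(x+\kappa)y^2+\beta(x)y+\gamma(x),
\]
where $\alpha$ is monic of degree two, $\deg\beta\le1$ and $\deg\gamma\le2$. The general fiber of $x|_{S^0}$ is $\A^1$, so its non-empty fibers are integral by Lemma \ref{lem:A1}. Hence $x+\kappa$ vanishes at each root of $\alpha$, that is, $\alpha=(x+\kappa)^2$. After translating $x$, $y$ and $z$ we get
\[
f=x(xz+y^2)+\lambda x+\mu y+\nu,\qquad(\mu,\nu)\ne(0,0).
\]

We have reached one of the equations in (b) and (c). For those in (b), all fibers of $x$ on each level surface of $f$ in $\A^3$ are $\A^1$. So these surfaces, including $S^0$, are isomorphic to $\A^2$. For those in (c), we have $S^0\cong\C^*_{(x)}\times\A^1_{(y)}$. The isomorphism $H_1(C^0)\cong H_1(S^0)$ now gives the stated conditions on $C^0$.

Conversely, (b) implies $U\cong\A^3$ by Lemma \ref{lem:criterion} (2). In the case (c), consider $x\colon U\to\A^1$. The plane $\{x=0\}$ misses $S^0$, so the fiber over $0$ is $\A^2$. Any other plane $\{x=x_0\}$ meets $S^0$ in the graph of a polynomial in $y$, and it meets $C^0$ transversally in one point. The fiber is thus isomorphic to the blow-up of $\A^2$ at a point, minus the strict transform of a line through it. This is again $\A^2$, and Theorem \ref{thm:Sat} applies.
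\end{proof}

\begin{prop}\label{prop:Qsm}
Suppose that the triplet comes from $\Q^3$ and that $S_1$ is smooth. If $U$ is an affine homology $3$-cell, then \textup{(d)} holds. Conversely, \textup{(d)} implies $U\cong\A^3$.
\end{prop}

\begin{proof}
Write $Y^0=\{ad-bc=1\}=\mathrm{SL}_2$. We may change coordinates by left and right multiplication and by transposition, and we may rescale $f$.

Let $U$ be an affine homology $3$-cell. Since $H_3(Y^0)=\Z$, Lemma \ref{lem:split} gives $C^0\cong\A^1$. It also gives a line $\ell\subset F$, which we may take to be $S_1\cap\{a=c=0\}$. Then
\[
f=l_1b+l_2d+\gamma,\qquad l_1,l_2,\gamma\in\C[a,c],\quad\deg l_i\le1,\quad\deg\gamma\le2 .
\]
The map $\rho=(a,c)\colon Y^0\to\A^2\setminus\{0\}$ is a torsor for the action $(b,d)\mapsto(b+sa,d+sc)$. This action sends $f$ to $f+s\alpha$, where $\alpha\coloneqq l_1a+l_2c$.

Let $\alpha_2,\gamma_2$ be the quadratic parts of $\alpha,\gamma$. Parametrize $S_1\cong\P^1\times\P^1$ by $[a:b:c:d]=[u_0v_0:u_0v_1:u_1v_0:u_1v_1]$. Then
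\[
F=\{v_0\,(v_1\alpha_2(u)+v_0\gamma_2(u))=0\}.
\]
If $\alpha_2$ were non-zero with two distinct roots, the connected curve residual to $\ell$ would meet $\ell$ in exactly two points. This contradicts $H^1(F)=0$. After a left multiplication and a rescaling we may therefore assume that $(\alpha,f-\gamma)$ is one of
\[
(0,0),\quad(a,b),\quad(a^2,ab),\quad(a^2+\kappa a,\ ab+\kappa b),\quad(a^2+\kappa c,\ ab+\kappa d),
\]
with $\kappa\ne0$. Here we use that $\alpha$ determines $l_1b+l_2d$ up to a constant.

Suppose that $\alpha=0$. Then $f=\gamma$ is an irreducible quadratic polynomial. Let $g$ be a linear factor of $\gamma_2$. The map $(\gamma,g)\colon\A^2\to\A^2$ is birational, so (G) holds. The surface $X_t$ is an $\A^1$-bundle over $\{\gamma=t\}\setminus\{0\}$. By Lemma \ref{lem:criterion} (1), this curve is $\A^1$ for all $t\ne0$. Hence $\{\gamma=0\}$ is a parabola through $0$. A left multiplication and the transposition give $f=b+\lambda a^2$.

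Suppose that $\alpha\ne0$. Put $g\coloneqq\alpha$ in the last case, and $g\coloneqq a$ in the other three. The map $\rho|_{X_t}$ is an isomorphism over $\{\alpha\ne0\}$. So $g|_{X_t}$ has general fiber $\A^1$ for each $t\ne0$, and (G) holds. By Lemmas \ref{lem:criterion} and \ref{lem:A1}, all fibers of $g|_{X_t}$ are $\A^1$. Each component $R$ of $\{\alpha=0\}\setminus\{0\}$ is a level set of $g$, and $f|_{\rho^{-1}(R)}$ is the pull-back of a function $f_R$ on $R$. It follows that $f_R$ takes every non-zero value exactly once. We apply this to the four cases. Below, $P\in\C[a,c]$ has degree at most one.
\begin{itemize}
\item Let $\alpha=a$. Then $f_R=-1/c+\gamma(0,c)$. So $\gamma(0,c)=0$ and $f=b+aP$.
\item Let $\alpha=a^2$. Then $f_R=\gamma(0,c)$, which must be $kc$ with $k\ne0$. So $f=kc+a(b+P)$. We then apply the transposition.
\item Let $\alpha=a^2+\kappa a$. The component $a=0$ gives $\gamma=aP$ as in the first case. The component $a=-\kappa$ shows that $c$ occurs in $P$. We have $f=\kappa b+a(b+P)$.
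\item Let $\alpha=a^2+\kappa c$. Then $f_R=\kappa/a+\gamma(a,-a^2/\kappa)$, so $\gamma$ is a constant multiple of $\alpha$. The action above removes it. In the coordinates $(a',b',c',d')=(b,d,-a,-c)$ we get $f=\kappa b'-a'c'$.
\end{itemize}
In each case, after rescaling, $f=b+a(\lambda_0+\lambda a+\mu b+\nu c)$ with $\nu\ne0$ or $\mu=0$. The action removes $\lambda_0$. Finally, $f$ is not linear because $S_2\not\supset S_1$. Thus (d) holds.

Conversely, assume (d) and let $t\ne0$. The fibers of $a|_{X_t}$ over $\C^*$ are lines in the $(b,c)$-plane. The fiber over $0$ is the line $\{a=0,\ b=t,\ c=-1/t\}$. So $X_t\cong\A^2$, and Lemma \ref{lem:criterion} (2) applies.
\end{proof}

\section{The case $Y=V_5$}\label{sec:V5}

Take a triplet coming from $V_5$ and a line $\ell\subset F$. We use Notation \ref{nota:main} (2). Let $h_i$ be a linear form defining $H_i$, so that $f=h_2/h_1$, and put
\[
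\Lambda\coloneqq H_0\cap H_1\cap H_2,\qquad T^0\coloneqq T\setminus(H_1\cup H_2\cup\Sing H_0).
\]
The variety $V_5\setminus\ell$ is the complement in $\Bl_T\Q^3$ of the strict transform $\wt H_0$ of $H_0$. Hence $M$ is the disjoint union of $\Q^3\setminus(H_0\cup H_1\cup H_2)$ and the divisor of $h_0/h_1$ on $M$. This divisor is an $\A^1$-bundle over $T^0$.

\begin{lem}\label{lem:V5}
Suppose that $\Lambda$ is connected. Then $\eu(M)\le0$ and \textup{(G)} holds. Moreover, $X_t\cong\A^2$ for all $t\ne0$ if and only if \textup{(e1)} and \textup{(e2)} hold.
\end{lem}

\begin{proof}
\ul{Case 1}: The forms $h_0,h_1,h_2$ are linearly independent.
They define a line $m\subset\P^4$ with $m\cap\Q^3=\Lambda$. Consider
\[
\rho=[h_0:h_1:h_2]\colon\Q^3\setminus m\to\P^2 .
\]
Its fibers are the sections of $\Q^3\setminus m$ by the planes through $m$. Let $\Theta\subset\P^2$ be the set over which the fiber is not $\A^1$. As $\Lambda$ is connected, there are two possibilities.
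\begin{itemize}
\item The line $m$ lies in $\Q^3$. Then $\Theta$ is the point given by the polar plane of $m$, and its fiber is empty.
\item The line $m$ meets $\Q^3$ in one point $v$. Then $\Theta$ is the line given by the tangent hyperplane at $v$. The surface $\rho^{-1}(\Theta)$ is an $\A^1$-bundle over a conic, which is a double cover of $\Theta$.
\end{itemize}
In particular (G) holds with $g\coloneqq h_0/h_1$.

Let $\Theta^0$ be the intersection of $\Theta$ with the torus $\{h_0h_1h_2\ne0\}$. The Euler number of $\Q^3\setminus(H_0\cup H_1\cup H_2)$ is $-\sharp\Theta^0$ in the first case. In the second it is at most $-\eu(\Theta^0)+2\eu(\Theta^0)\le0$. The divisors $H_1|_T$ and $H_2|_T$ are different, so $T\setminus T^0$ has at least two points. Hence $\eu(M)\le0$.

Let $t\ne0$. The fibers of $g|_{X_t}$ over $\C^*$ are fibers of $\rho$. The fiber over $0$ is an $\A^1$-bundle over $(f|_{T^0})^{-1}(t)$. We claim that $X_t\cong\A^2$ for all $t\ne0$ if and only if
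\begin{equation}\label{eq:V5}
\Theta^0=\emptyset\quad\text{and}\quad f\colon T^0\to\C^*\text{ is an isomorphism.}
\end{equation}
This follows from Lemma \ref{lem:A1} when each $g|_{X_t}$ has general fiber $\A^1$. The only other case is $\Theta=\{h_2=t_0h_1\}$ with $t_0\ne0$, and then \eqref{eq:V5} fails. Suppose that all $X_t$ with $t\neq0$ were $\A^2$ in that case. The values $t\ne t_0$ show that $f|_{T^0}$ has degree one. So the zero fiber of $g|_{X_{t_0}}$ is integral or empty. On the other hand, $g|_{X_{t_0}}$ has reducible general fiber. By Stein factorization it is a polynomial of degree at least two in a non-constant function on $\A^2$. This is a contradiction, and the claim follows.

Now $\Theta^0=\emptyset$ means that one of the hyperplanes $\{h_i=0\}$ is tangent to $\Q^3$ at a point of $\Lambda$. This is (e1). The second condition in \eqref{eq:V5} means that $T\setminus T^0$ consists of two points $p\ne p'$ and that $H_1|_T-H_2|_T=\pm(p-p')$. In Case 1 this is (e2).

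\noindent\ul{Case 2}: The surface $H_0$ lies in the pencil spanned by $H_1$ and $H_2$.
Then $\Lambda$ is a conic. For the members $H$ of the pencil we have the following.
\begin{itemize}
\item If $\Lambda$ is smooth, then $\eu(H\setminus\Lambda)=2$, except for two members for which it is $1$.
\item If $\Lambda$ is a pair of distinct lines, then $H\setminus\Lambda\cong\A^2$, except for one member. That member is singular at the node of $\Lambda$, and gives $\C^*\times\A^1$.
\item If $\Lambda$ is a double line, then every member is singular at a point of $\Lambda$, and $H\setminus\Lambda\cong\A^2$.
\end{itemize}
Let $t\ne0$ and let $H$ be the member $\{h_2=th_1\}$. If $H\ne H_0$, then $X_t=H\setminus\Lambda$. If $H=H_0$, then $X_t$ is an $\A^1$-bundle over $T^0$, so $\eu(X_t)\le1$. Thus no fiber of $M\to\C^*$ has a larger Euler number than the general one, and $\eu(M)\le0$.

Choose a linear form $h$ cutting out, on the plane of $\Lambda$, a line tangent to $\Lambda$ or contained in it. The description of $\rho$ in Case 1 applies to $[h:h_1:h_2]$. So (G) holds with $g\coloneqq h/h_1$.

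By the list above, $X_t\cong\A^2$ for all $t\ne0$ if and only if (e1) holds and either $H_0\in\{H_1,H_2\}$ or $T^0\cong\A^1$. The last condition says that $H_1|_T=H_2|_T=3p$ and $\Sing H_0\subset\{p\}$ for some $p$. In Case 2 this alternative is (e2).
\end{proof}

\begin{prop}\label{prop:V5}
Suppose that the triplet comes from $V_5$. If $U$ is an affine homology $3$-cell, then \textup{(e)} holds. Conversely, \textup{(e)} implies $U\cong\A^3$.
\end{prop}

\begin{proof}
Let $U$ be an affine homology $3$-cell. By Lemma \ref{lem:split}, there is a line $\ell\subset F$, and $H^1(F)=0$. Let $\wt F\subset\Bl_T\Q^3$ be the preimage of the conic $H_1\cap H_2$. It is connected, and $\wt F\setminus\wt H_0=F\setminus\ell$. Hence
\[
H^1(\wt F,\wt F\cap\wt H_0)\cong H^1(F,\ell)=0.
\]
So $\wt F\cap\wt H_0$ is connected, and so is its image $\Lambda$. Lemmas \ref{lem:V5} and \ref{lem:split} (3) give $C^0\cong\A^1$. Lemmas \ref{lem:criterion} (1) and \ref{lem:V5} then give (e1) and (e2).

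Conversely, (e1) makes $\Lambda$ a point or a cone, so it is connected. Hence (e) implies $U\cong\A^3$ by Lemmas \ref{lem:V5} and \ref{lem:criterion} (2).
\end{proof}

\section{The case of $\P^1$-bundles}\label{sec:bundle}

\begin{prop}\label{prop:bundle}
Take a triplet as in Notation \ref{nota:main} \textup{(3)}. If $U$ is an affine homology $3$-cell, then \textup{(f)} holds. Conversely, \textup{(f)} implies $U\cong\A^3$.
\end{prop}

\begin{proof}
Let $x,y,z$ be homogeneous coordinates on $\P^2$, and let $K\subset\A^3$ be the cone over $\Gamma$. The morphism
\[
(xs_1/s_2,\ ys_1/s_2,\ zs_1/s_2)\colon U\to\A^3
\]
maps $U\setminus\pi^{-1}(\Gamma)$ isomorphically onto $\A^3\setminus K$. Through it we regard polynomials in $x,y,z$ as functions on $U$. The surface $U\cap\pi^{-1}(\Gamma)$ is an $\A^1$-bundle over $\Gamma\setminus Z$. On it, a form $h$ of degree $k$ is the pull-back of $h/\theta^k$. Every component of $\Gamma$ meets $Z$, since $\theta$ trivializes $\mc O(1)$ on $\Gamma\setminus Z$.

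In Steps 1--3 we assume that $U$ is an affine homology $3$-cell.

\noindent\ul{Step 1}: We determine $\Gamma$.
Let $N\to\Gamma$ be the circle bundle of $\mc O(-1)$, which is the link of $K$. Both $U$ and $\A^3$ are acyclic. So for $i=2,3$ we have
\[
H_c^{i-2}(\Gamma\setminus Z)\cong H^{i+1}_c(\A^3\setminus K)\cong H^i_c(K)\cong H^{i-1}(N).
\]
For $i=2$ we get $H^1(N)=0$, and then $H^1(\Gamma)=0$ by the Gysin sequence. Let $d_1,\dots,d_n$ be the degrees of the components of $\Gamma$. For $i=3$ we get
\[
\Z^{\sharp Z-1}\cong\Z^n/\Z(d_1,\dots,d_n).
\]
Hence $\sharp Z=n$, and $\Gamma$ contains a line. Since $H^1(\Gamma)=0$, the curve $\Gamma$ has one of the shapes in (f). Distinct components meet only at one common point. If each component contained two points of $Z$, we would get $\sharp Z\ge n+1$. So some component $\Gamma_0$ contains exactly one point of $Z$.

Let $f$ be the equation of $\Gamma_0$, and put $X_t\coloneqq f^{-1}(t)\subset U$. Then $X_0$ is an $\A^1$-bundle over $\Gamma_0\setminus Z\cong\A^1$, so $X_0\cong\A^2$.

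\noindent\ul{Step 2}: We show that $\Gamma_0$ is a line.
Otherwise we may take $f=xz+y^2$ and $\Gamma=\{xf=0\}$. Then (G) holds with $g\coloneqq x$. By Proposition \ref{prop:key} (1) and Lemma \ref{lem:A1}, the curve $X_t\cap\{g=0\}$ is $\A^1$ for small $t\ne0$. But this curve is an $\A^1$-bundle over the set of solutions of $(y/\theta)^2=t$ on $\{x=0\}\setminus Z$. For all but finitely many $t$, the number of solutions is even. This is a contradiction.

\noindent\ul{Step 3}: We treat the other components.
Write $\Gamma_0=\ell=\{x=0\}$, so that $f=x$. If $\Gamma$ consists of lines, let them pass through $[0:0:1]$ and put $g\coloneqq y$. Otherwise let $g\coloneqq xz+y^2$ be the equation of the conic. In both cases $g/x^{\deg g}$ is a coordinate function on $\P^2\setminus\ell\cong\A^2$. For each component $\Gamma'\ne\ell$, the curve $\Gamma'\setminus\ell$ is one of its fibers.

Let $t\ne0$. The fiber of $g|_{X_t}$ lying over $\Gamma'$ is an $\A^1$-bundle over the scheme
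\begin{equation}\label{eq:special}
\{x/\theta=t\}\subset\Gamma'\setminus(Z\cup\ell).
\end{equation}
All the remaining fibers of $g|_{X_t}$ are $\A^1$. In particular (G) holds. By Proposition \ref{prop:key} (1), the scheme \eqref{eq:special} is one point for small $t\ne0$. So each map $x/\theta\colon\Gamma'\setminus(Z\cup\ell)\to\C^*$ is an open immersion. If one of them missed a value $t$, we would have $\eu(X_t)\le0$. Proposition \ref{prop:key} (2) excludes this. Hence (f) holds.

\noindent\ul{Step 4}: Conversely, assume (f) and take $f,g$ as in Step 3.
Then $X_0\cong\A^2$. For $t\ne0$ all fibers of $g|_{X_t}$ are $\A^1$, so $X_t\cong\A^2$. Theorem \ref{thm:Sat} gives $U\cong\A^3$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

It remains to reduce $(*)$ to the cases above. In the next three lemmas, $V$ is a smooth projective $3$-fold with $B_2(V)=2$, we have $K_V+D_1+D_2\sim0$, and $U$ is an affine homology $3$-cell. For Fano $V$ and contractible $U$, this reduction is contained in \cite{Nag18}.

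Write $\irr(X)$ for the irregularity of a resolution of a surface $X$. An integral Gorenstein del Pezzo surface is rational or a cone over an elliptic curve \cite{HW,Reid}. So it has $\irr\le1$.

\begin{lem}\label{lem:Hodge}
The divisors $D_1,D_2$ form a basis of $H^2(V)$, and $h^{1,2}(V)\le\irr(D_1)+\irr(D_2)$.
\end{lem}

\begin{proof}
Put $D\coloneqq D_1\cup D_2$. Duality gives $H_i(V,D)=0$ for $i\le5$. So $H_4(D)\cong H_4(V)\cong H^2(V)$, which is the first claim. Also $H^3(D)\cong H^3(V)$ is pure of weight three. By \cite{Del}, the space $H^3(D,\C)$ therefore injects into the third cohomology of a resolution of $D$. The latter has dimension $2\irr(D_1)+2\irr(D_2)$.
\end{proof}

\begin{lem}\label{lem:blowup}
Suppose that $\vp\colon V\to Y$ is the blow-up of a smooth projective $3$-fold along a smooth curve or at a point. Then $Y$ is Fano. If its index is one, then \textup{(g)} holds. Otherwise the triplet comes from $\P^3$, $\Q^3$ or $V_5$. Both statements hold up to the order of the $D_i$.
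\end{lem}

\begin{proof}
The divisor $-K_Y$ is effective and non-zero, and $B_2(Y)=1$. So $Y$ is Fano; let $r$ be its index. Let $E$ be the exceptional divisor, and write $D_i\sim\vp^*\mc O_Y(a_i)-b_iE$. Then $a_i\ge0$, with equality only if $D_i=E$. We have $a_1+a_2=r$ and $b_1+b_2=e$, where $e=1$ for a curve and $e=2$ for a point. Lemma \ref{lem:Hodge} gives $ea_1-rb_1=\pm1$.

If $r=1$, we may assume $D_1=E$. Then $U=Y\setminus\vp(D_2)$. By Furushima \cite{Fur00}, an affine homology $3$-cell that is an open subset of a smooth Fano $3$-fold with $B_2=1$ is isomorphic to $\A^3$. So (g) holds.

Let $r\ge2$. If $e=2$, then $r$ is odd, so $V$ is the blow-up of $\Q^3$ at a point. This is also the blow-up of $\P^3$ along a conic. So we may assume $e=1$. Then $(a_1,b_1)=(1,0)$ and $(a_2,b_2)=(r-1,1)$ up to order.

It remains to exclude the del Pezzo $3$-folds of degree $1,2,3,4$. They have $h^{1,2}=21,10,5,2$ respectively \cite{IP}. Both $\vp(D_i)$ are Gorenstein del Pezzo surfaces, so $h^{1,2}(Y)\le h^{1,2}(V)\le2$ by Lemma \ref{lem:Hodge}. In degree four they cannot be cones, as in \S\ref{sec:dP}, and the bound becomes $0$. So none of these $3$-folds occurs.
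\end{proof}

\begin{lem}\label{lem:conic}
The $3$-fold $V$ is not a conic bundle over $\P^2$ with discriminant curve $\Delta$ of degree $k\ge4$.
\end{lem}

\begin{proof}
Suppose that $\pi\colon V\to\P^2$ is one. The two components of a reducible fiber are numerically equivalent, so every divisor has even degree on the fibers. Hence we may assume that $D_1$ has degree zero on them. By Lemma \ref{lem:Hodge}, it is the preimage of a line $L$. If $L\not\subset\Delta$, then $D_1$ is rational. Otherwise it is birationally ruled over a double cover of $L$ with at most $k-1$ branch points. Thus $\irr(D_1)\le(k-3)/2$.

Since $D_2\sim-K_V-\pi^*L$ and $R^1\pi_*\omega_V\cong\mc O(-3)$, we have $\pi_*\mc O_{D_2}\cong\mc O\oplus\mc O(-2)$. So the Stein factorization of $D_2\to\P^2$ is a Gorenstein del Pezzo surface of degree two, and $\irr(D_2)\le1$. On the other hand $h^{1,2}(V)=p_a(\Delta)-1=k(k-3)/2$; see \cite{IP}. Lemma \ref{lem:Hodge} gives $(k-1)(k-3)\le2$, a contradiction.
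\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:list} and \ref{thm:isom}]
Propositions \ref{prop:Qsing}, \ref{prop:Qsm}, \ref{prop:V5} and \ref{prop:bundle} show that $U\cong\A^3$ in the cases (b)--(f). This is Theorem \ref{thm:isom}. With \cite[Theorem 1.2]{Nag20}, it also gives the ``if'' part of Theorem \ref{thm:list}.

Conversely, let $U$ be an affine homology $3$-cell. By \cite[Table 2]{MM}, a smooth Fano $3$-fold with $B_2=2$ is one of the following:
\begin{itemize}
\item the blow-up of a smooth Fano $3$-fold of index at least two along a smooth curve;
\item a $\P^1$-bundle over $\P^2$;
\item a conic bundle over $\P^2$ with discriminant of degree $4$, $6$ or $8$.
\end{itemize}
Lemma \ref{lem:conic} excludes the last type. So under $(*)$, the $3$-fold $V$ is a blow-up or a $\P^1$-bundle.

For a blow-up, apply Lemma \ref{lem:blowup}, and then \cite[Theorem 1.2]{Nag20} and Propositions \ref{prop:Qsing}, \ref{prop:Qsm} and \ref{prop:V5}. We obtain one of (a)--(e) if $r\ge2$, and (g) if $r=1$.

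For a $\P^1$-bundle, the degrees of the $D_i$ on a fiber are non-negative with sum two. They are coprime by Lemma \ref{lem:Hodge}, so both are one. The same lemma gives $D_2-D_1\sim\pm\pi^*\mc O(1)$. Up to order we are in Notation \ref{nota:main} (3), and Proposition \ref{prop:bundle} gives (f).
\end{proof}

\section{Exotic cells in $\P^2$-bundles}\label{sec:series}

The surfaces used below are fibered in twice punctured affine lines. Homology planes of this kind were studied by Miyanishi and Sugie \cite{MS}, and we claim no novelty for the surfaces themselves. We need their cylinders to have anticanonical boundary in a $\P^2$-bundle.

\begin{proof}[Proof of Theorem \ref{thm:series}]
\ul{Step 1}: We construct contractible surfaces $W_m$.
The surface $\F_{m+1}\setminus\Sigma$ is the total space of $\mc O(m+1)$ over $\P^1_{[u:v]}$. In it take the curve $R=\{w^2=u^{2m+1}v\}$. It is rational, and its only singular point is a cusp of type $A_{2m}$.

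Near the fiber $u=v$, the curve $R$ has two branches $w=\pm\phi(s)$, where $s$ is a local parameter on the base and $\phi(0)\ne0$. Perform $2m+1$ elementary transformations in this fiber, each centered on the first branch. The new fiber coordinate is $(w-\phi(s))/s^{2m+1}$. We obtain a Hirzebruch surface $\F$. The transforms $C_1$ of $\Sigma$ and $C_2$ of $R$ meet in a single point, at which both are smooth, and
\[
C_1^2=m,\qquad C_1\cdot C_2=2m+1,\qquad C_2\sim2C_1+\Phi .
\]
Put $W_m\coloneqq\F\setminus(C_1\cup C_2)$. It is affine, as $C_1+C_2$ is ample. It is acyclic, as $C_1\cup C_2$ is a wedge of two spheres whose classes form a basis of $H_2(\F)$.

The map $W_m\to\P^1$ is smooth and surjective with connected fibers. So $\pi_1(W_m)$ is generated by the two loops around $C_2$ in a general fiber \cite[Lemma 1.5]{Nor}. These loops become homotopic near the point over $v=0$, where $C_2$ is simply tangent to the fiber. Hence $\pi_1(W_m)$ is abelian, and so trivial. Thus $W_m$ is contractible.

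\noindent\ul{Step 2}: We construct $P_m$.
Write $\F=\P(\mc F)$ with tautological class $C_1$, so that $\deg\mc F=m$. Put $P_m\coloneqq\P(\mc F\oplus\mc O(1-m))$, with tautological class $\xi$ and fiber $\Phi'$. Then $-K_{P_m}\sim3\xi+\Phi'$. The complement of the section $\P(\mc O(1-m))$ is a line bundle over $\F$. Let $D_i$ be the closure of the preimage of $C_i$. Both divisors contain that section, and
\[
D_1\sim\xi,\qquad D_2\sim2\xi+\Phi'.
\]
So $K_{P_m}+D_1+D_2\sim0$. The complement $U_m$ is a line bundle over $W_m$. Since $\Pic W_m=0$, we get $U_m\cong\A^1\times W_m$. For $m=1$ we have $\F=\F_1$, and $C_2$, $C_1$ come from a cuspidal plane cubic and its inflectional tangent. This is Example \ref{ex:N}.

\noindent\ul{Step 3}: We distinguish the $U_m$.
Blow up $m+2$ times at the cusp and $2m+1$ times at $C_1\cap C_2$. This gives a completion $\ol W_m$ whose boundary has simple normal crossings and $3m+5$ components. The curves $C_1$ and $C_2$ now have self-intersection $-m-1$ and $1-2m$. Let $m\ge2$. Then every boundary component has self-intersection at most $-2$, apart from two $(-1)$-curves. Each of these two meets three other components.

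Let $\ol W'$ be another smooth completion with simple normal crossing boundary. Take a minimal common resolution $\widehat W$ of $\ol W_m$ and $\ol W'$. If $\widehat W\to\ol W'$ is not an isomorphism, it contracts a $(-1)$-curve meeting at most two other boundary components. By minimality, this curve is the strict transform of a boundary component of $\ol W_m$. The previous paragraph rules this out. So $\ol W'$ dominates $\ol W_m$, and $3m+5$ is the least number of boundary components of such a completion.

The surface $W_1$ has such a completion with $8$ components. Hence the $W_m$ with $m\ge1$ are pairwise non-isomorphic. None of them is $\A^2$, by the same count for $m\ge2$ and by \cite{tDP} for $m=1$. An acyclic surface of logarithmic Kodaira dimension $-\infty$ has an $\A^1$-fibration, so it is $\A^2$ by Lemma \ref{lem:A1}. Thus each $W_m$ has non-negative logarithmic Kodaira dimension. By the cancellation theorem of Iitaka and Fujita \cite{IF}, an isomorphism $\A^1\times W_m\cong\A^1\times W'$ then implies $W_m\cong W'$. The theorem follows.
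\end{proof}

\end{document}
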